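\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{MA}{Main Assumptions}
\newtheorem*{MT}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rmap}{\longrightarrow}
\newcommand{\acts}{\curvearrowright}
\newcommand{\act}{\mathrm{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
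\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}
\title{Normal forms for proper Poisson Hamiltonian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study proper Hamiltonian actions on Poisson manifolds around an entire, possibly singular, level set of the moment map, without assuming that the action is free. The coupling formula of Frejlich and M\u{a}rcu\c{t} extends to a neighborhood of the zero level precisely when the fibres of the moment map are transverse to the symplectic leaves near that level. We classify the germs of such spaces by their zero levels, regarded as singular Dirac spaces, and we show that this classification fails without transversality. The level set also determines the germ at every other value, with no split or slice condition.
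\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let a Lie group $G$ act on a Poisson manifold $(M,\pi)$, preserving $\pi$, and let $\mu:M\to\gg^*$ be an equivariant map whose components $\mu^v:=\la\mu,v\ra$ generate the infinitesimal action, $\act(v)=\pi^\sharp\dd\mu^v$. These data form a \emph{Poisson Hamiltonian space}
\begin{equation}\label{eq:space}
G\acts(M,\pi)\stackrel{\mu}{\rmap}\gg^*,
\end{equation}
which we call \emph{proper} if the action is proper. Write $P:=\mu^{-1}(0)$.

Suppose that the action is proper and infinitesimally free. Then $P$ is a submanifold, and $\Gr(\pi)$ pulls back to a Dirac structure $L_P$ on it. Frejlich and M\u{a}rcu\c{t} \cite{FM} proved that in this case \eqref{eq:space} is isomorphic around $P$ to
\begin{equation}\label{eq:FM}
G\acts\big(P\times\gg^*,\ \RR_{-\dd\la\xi,\theta\ra}\,\pr_1^!L_P\big)\stackrel{\pr_2}{\rmap}\gg^*,
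\end{equation}
where $\theta$ is a principal connection on $P$ and $\xi$ is the variable in $\gg^*$. So the Poisson structure is a gauge transform of a pullback of $L_P$, and germs around $P$ are classified by the Dirac $G$-manifold $(P,L_P)$.

In this paper we allow stabilizers of any dimension, so that $P$ is in general singular. The condition which takes the place of freeness is the following. We call $\mu$ \emph{transversal} at $x\in M$ if
\begin{equation}\label{eq:T}
\ker\dd\mu_x+\im\pi^\sharp_x=T_xM,\qquad\text{or equivalently}\qquad \dd\mu^v_x=0\ \text{ for all }v\in\gg_x.
\end{equation}
This holds everywhere for infinitesimally free actions on Poisson manifolds. It also holds everywhere for \emph{all} proper Hamiltonian actions on symplectic or log symplectic manifolds.

To give a meaning to $L_P$, we use as tangent spaces of $P$ the spaces $K_x:=\ker\dd\mu_x$, $x\in P$, and we let $L_{P,x}\subset K_x\oplus K_x^*$ be the pullback of $\Gr(\pi_x)$ to $K_x$. We call
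\[
\PP:=(P,K,L_P)
\]
the (zero) \emph{level} of \eqref{eq:space}. An \emph{isomorphism of levels} $f:\PP\to\PP'$ is an equivariant bijection $f_*:K\to K'$, covering a map $f:P\to P'$, such that:
\begin{itemize}
\item locally over $P$ and $P'$, both $f_*$ and $f_*^{-1}$ are restrictions of differentials of smooth maps between the ambient manifolds;
\item $f_*$ identifies $L_{P,x}$ with $L_{P',f(x)}$, for every $x\in P$.
\end{itemize}
Nothing else is asked of the local smooth maps. For infinitesimally free actions, an isomorphism of levels is just an equivariant Dirac diffeomorphism. We denote by $P_\sing$ the closed set of points of $P$ near which the function $x\mapsto\dim G_x$ is not constant on $P$.

\begin{MT}
Consider a proper Poisson Hamiltonian space \eqref{eq:space}.
\begin{enumerate}[a)]
\item \emph{(Coupling form)} The moment map is transversal around $P$ if and only if, on some invariant neighborhood $U$ of $P$, there are an invariant one-form $\alpha$ and a smooth equivariant map $r:U\to M$ with values in $P$, such that
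\begin{equation}\label{eq:coupling}
\Gr(\pi)=\RR_{-\dd\alpha}\,r^!L_P,\qquad\qquad \mu^v=\alpha(\act(v))\quad(v\in\gg).
\end{equation}
\item \emph{(Uniqueness)} Let $(M',\pi',\mu')$ be a second proper Poisson Hamiltonian $G$-space, and assume that $\mu$ and $\mu'$ are transversal around $P$ and $P'$. For every isomorphism of levels $f:\PP\to\PP'$ there is an isomorphism $\Phi$ of Poisson Hamiltonian spaces between invariant neighborhoods of $P$ and $P'$, which induces the same map $P/G\to P'/G$ as $f$. One can arrange that $\Phi|_P=f$ outside any given invariant neighborhood of $P_\sing$.
\item \emph{(Existence)} Every abstract level, i.e., every space glued from levels of proper spaces with transversal moment map (Definition \ref{def:abstract}), is isomorphic to the level of such a space.
\end{enumerate}
\end{MT}

For an infinitesimally free action $P_\sing$ is empty, and b), applied to $M$ and to the model \eqref{eq:FM}, is the theorem of \cite{FM}. Part a) says that transversality is the exact range of validity of the coupling formula. It cannot be dropped from b) either. Example \ref{ex:moduli} exhibits functional moduli of germs with one and the same level, both when $0$ is a regular value and when \eqref{eq:T} holds at all points of $P$ itself.

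The main theorem of \cite{FM} is phrased in terms of the bundle $P\to S:=P/G$ and the reduced Poisson structure on $S$. In general, the algebra $C^\infty(S):=C^\infty(M)^G|_P$ still inherits a Poisson bracket \cite{ACG,SL}. These data contain no explicit information on the directions normal to the singular strata. Nevertheless, they suffice as soon as the action on $P$ is generically infinitesimally free:

\begin{corollary}\label{cor:reduced}
For two spaces as in b), assume that the points with discrete stabilizer are dense in $P$ and in $P'$. Then any Poisson isomorphism $S\to S'$ which lifts to an equivariant diffeomorphism $P\to P'$ is induced by an isomorphism of Poisson Hamiltonian spaces between invariant neighborhoods of $P$ and $P'$.
\end{corollary}

The last section deals with an arbitrary $\lambda\in\gg^*$. The level $\PP_\lambda$ is defined as above, starting from the $G_\lambda$-space $P_\lambda:=\mu^{-1}(\lambda)$. The corresponding result in \cite{FM} assumes, besides freeness, that $\gg_\lambda$ has a $G_\lambda$-invariant complement and that the coadjoint action has an affine slice at $\lambda$. This excludes, for instance, the non-zero nilpotent elements of $\mathfrak{sl}_2(\mathbb R)^*$. Neither assumption is needed.

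\begin{theorem}\label{thm:values}
Let $\lambda\in\gg^*$ be arbitrary. Consider two proper Poisson Hamiltonian $G$-spaces whose moment maps are transversal around $P_\lambda$ and $P'_\lambda$, and whose levels $\PP_\lambda$ and $\PP'_\lambda$ are isomorphic. Then there is a $G_\lambda$-equivariant Poisson diffeomorphism $\Phi$ between $G_\lambda$-invariant neighborhoods of $P_\lambda$ and $P'_\lambda$, such that $\mu'\circ\Phi=\mu$. If the coadjoint orbit of $\lambda$ is locally closed, then the neighborhoods can be chosen $G$-invariant, and $\Phi$ can be chosen $G$-equivariant.
\end{theorem}

The last assertion is false for general orbits (Example \ref{ex:mautner}). For infinitesimally free actions we obtain an explicit model at every value (Corollary \ref{cor:model}).

Let us compare with other earlier work. In symplectic geometry, the normal form of Marle and Guillemin--Sternberg \cite{Marle,GS,BL} describes a neighborhood of one orbit, and Sjamaar and Lerman \cite{SL} describe a neighborhood of one stratum. In Poisson geometry, neighborhoods of \emph{smooth} transversals and coisotropic submanifolds are treated in \cite{FM17,BLM,Geudens}. For singular subsets of symplectic manifolds, without a group action, there are Darboux--Givental theorems for quasi-homogeneous germs \cite{DJZ}, and the neighborhood theorems of Karshon, Tukachinsky and Zimhony \cite{KTZ}. The result closest to b) is \cite[Theorem A]{KTZ}: a stratified diffeomorphism between strongly coisotropic, locally conical subspaces, which preserves the two-forms on the Zariski tangent spaces, extends after an isotopy to a symplectomorphism. From \cite{Zimhony,KTZ} we take the idea of replacing a tubular neighborhood by a smooth \emph{weak} deformation retraction. For Poisson manifolds one must also match the two singular symplectic foliations before Moser's argument applies. We do so by building the retraction out of cotangent paths, and transplanting these paths from $M$ to $M'$.

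One point remains open. As in \cite[Theorem A]{KTZ}, we do not know whether $\Phi|_P=f$ can always be achieved near $P_\sing$. There, our $\Phi|_P$ differs from $f$ by an isotopy along the orbits.

\subsection*{Conventions}
Signs are as in \cite{FM}; in particular $\act(v)_x=\frac{\dd}{\dd t}\big|_{t=0}\exp(-tv)\cdot x$. We write $L:=\Gr(\pi)=\{\pi^\sharp\xi+\xi\}$ and $\RR_\omega(u+\xi)=u+\xi+\iota_u\omega$. The pullback of a Lagrangian subspace $D$ by a linear map $A$ is $A^!D=\{u+A^*\xi\mid Au+\xi\in D\}$. Pullbacks by smooth maps are taken pointwise, so they are functorial and commute with gauge transformations, with no transversality assumption. A map on a subset of a manifold is smooth if it has local smooth extensions. Neighborhoods are open, and components of a manifold may have different dimensions. Objects attached to $M'$ carry a prime.

\section{Preliminary remarks}

The points at which \eqref{eq:T} holds form an invariant set. After replacing $M$ by an invariant neighborhood of $P$, the hypotheses of the Main Theorem therefore become:

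\begin{MA}
The action is proper, and $\mu$ is transversal at every point of $M$.
\end{MA}

\begin{remark}
For $v\in\gg_x$, the covector $\dd\mu^v_x$ lies in the isotropy Lie algebra $\ker\pi_x^\sharp$. Its adjoint action is, up to sign, the linearized action of $v$, which is skew-symmetric for some inner product when $G_x$ is compact. On a log symplectic manifold the isotropy Lie algebras are $0$ or $\mathfrak{aff}(\mathbb R)$, and in these only the zero element has this property. This proves the claim made after \eqref{eq:T}.
\end{remark}

Transversality is not used in the next two subsections.

\subsection*{Proper actions}
We use without mention the standard consequences of the slice theorem \cite{Palais}. The orbit space is metrizable, and there are invariant partitions of unity and invariant Riemannian metrics. Equivariant vector bundles have invariant metrics, and their equivariant sections extend from closed invariant submanifolds.

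\begin{lemma}\label{lem:inj}
Let $F$ be an equivariant local diffeomorphism between proper $G$-manifolds, which restricts to a topological embedding of a closed invariant set $Q$. Then $F$ is injective on an invariant neighborhood of $Q$.
\end{lemma}
\begin{proof}
For $x\in Q$ we have $G_x=G_{F(x)}$, so $F$ maps a small slice at $x$ diffeomorphically onto a slice at $F(x)$. Hence, near $Q$, the map $F$ is injective on each orbit and induces a local homeomorphism $\overline F$ of orbit spaces. The inverse of $\overline F|_{Q/G}$ is a continuous section of $\overline F$ over a subset of a metrizable space, so it extends to a section over an open set \cite[II.3.3]{Godement}. The image of this section is open, and $F$ is injective on its preimage.
\end{proof}

\begin{lemma}\label{lem:ext}
An isomorphism of levels $f:\PP\to\PP'$ of proper spaces extends to a smooth equivariant map $f:U\to M'$ on an invariant neighborhood of $P$, with $\dd f|_K=f_*$.
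\end{lemma}
\begin{proof}
Choose local maps $f_i$ with $\dd f_i|_K=f_*$, and functions $\rho_i\geq0$ with locally finite supports in their domains, such that $\sum\rho_i=1$ near $P$. By properness there is a smooth $c\geq 0$ on $M$ such that $g\mapsto c(g^{-1}y)$ has compact support, locally uniformly in $y$, and has integral $1$ for a left Haar measure. Let $m_y$ be the measure on $M'$ which gives the point $g\cdot f_i(g^{-1}y)$ the weight $(c\rho_i)(g^{-1}y)\,\dd g$. Then $m_{gy}=g_*m_y$. For $y$ close to $x\in P$, this is a probability measure supported close to $f(x)$. Define $f(y)$ as its center of mass \cite{Karcher} for an invariant metric on $M'$. This map is smooth and equivariant. At $x\in P$, all the maps being averaged take the value $f(x)$, so $\dd f_x$ is the average of their differentials. Each of these restricts to $f_*$ on $K_x$.
\end{proof}

\subsection*{Cotangent homotopies}
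A \emph{cotangent homotopy} parametrized by a manifold $Y$ is a smooth map $\sigma:[0,1]\times Y\to T^*M$ whose base map $r:[0,1]\times Y\to M$ satisfies
\[
\partial_tr_t=\pi^\sharp\sigma_t.
\]
When $Y$ is a point, this is a cotangent path.

\begin{lemma}\label{lem:homotopy}
For a cotangent homotopy, put $\beta:=\int_0^1\sigma_t\circ\dd r_t\,\dd t\in\Omega^1(Y)$. Then
\[
r_1^!L=\RR_{\dd\beta}\,r_0^!L.
\]
If $G$ acts on $Y$ and $\sigma$ is equivariant, then $\beta$ is invariant and $\mu^v\circ r_1=\mu^v\circ r_0-\beta(\act(v))$.
\end{lemma}
\begin{proof}
Recall that if $\mathcal V_t+\gamma_t$ is a time-dependent section of a Dirac structure $D$, then the flow $\psi_t$ of $\mathcal V_t$ satisfies $\psi_1^!D=\RR_{\dd\gamma}D$, where $\gamma=\int_0^1\psi_t^*\gamma_t\,\dd t$ (see \cite{Gualtieri,Meinrenken}). We apply this to $D=\pr_2^!L$ on $Y\times M$. Fix $y_0\in Y$, and choose compactly supported sections $\gamma_t$ of $\pr_2^*T^*M$, smooth in $t$, with $\gamma_t(y,r_t(y))=\sigma_t(y)$ for $y$ near $y_0$. Take $\mathcal V_t=(0,\pi^\sharp\gamma_t)$. Then $\psi_t\circ(\id,r_0)=(\id,r_t)$ near $y_0$, and the first formula follows by pulling back along $(\id,r_0)$. For the second, integrate
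\[
\partial_t(\mu^v\circ r_t)=\dd\mu^v(\pi^\sharp\sigma_t)=-\sigma_t(\act(v))=-(\sigma_t\circ\dd r_t)(\act(v)).\qedhere
\]
\end{proof}

To produce cotangent paths, fix an invariant linear connection on $T^*M$. The \emph{development} of a path $c_t\in T_y^*M$ is the cotangent path $\sigma_t=e_t(c_t)$, where $r_0=y$, $\dot r_t=\pi^\sharp e_t(c_t)$, and $e_t$ is parallel transport along $r$. This is an ordinary differential equation on the frame bundle. So, in a smooth family of paths $c$, the development exists up to time $1$ for an open set of parameters, and there it is smooth. Every cotangent path $\sigma_t$ is the development of $e_t^{-1}\sigma_t$. Constant paths $c$ develop to the contravariant \emph{geodesics}, with base $t\mapsto\exp(tc)$. The map $\exp$ is equivariant and is defined around the zero section of $T^*M$, along which its differential is $(u,c)\mapsto u+\pi^\sharp c$.

We will use Moser's argument in the following form.

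\begin{lemma}\label{lem:moser}
Let $\beta$ be an invariant one-form on $M$, and put
\[
L_t:=\RR_{t\dd\beta}L,\qquad \mu_t^v:=\mu^v-t\beta(\act(v)),\qquad t\in[0,1].
\]
Then $\act(v)+\dd\mu_t^v\in L_t$. Assume that, at the points of an invariant set $Q$, each $L_t$ is the graph of a bivector $\pi_t$, and $\pi_t^\sharp\beta$ is tangent to the orbits. Then the flow $\phi_t$ of $-\pi_t^\sharp\beta$ exists for $t\in[0,1]$ on an invariant neighborhood of $Q$. It is equivariant, preserves each orbit in $Q$, and satisfies $\phi_{t*}\pi=\pi_t$ and $\mu_t\circ\phi_t=\mu$.
\end{lemma}
\begin{proof}
The first claim follows from $\iota_{\act(v)}\dd\beta=-\dd(\beta(\act(v)))$. Being the graph of a bivector is an open condition, so all $\pi_t$ are defined on an invariant neighborhood of $Q$. An invariant time-dependent vector field on a homogeneous space is complete, so the flow exists on $Q$, and therefore around $Q$. The equality $\phi_{t*}\pi=\pi_t$ is the Poisson version of Moser's lemma \cite[Lemma 4]{FM17}. Finally, $\partial_t\mu_t^v-\dd\mu_t^v(\pi_t^\sharp\beta)=-\beta(\act(v))+\beta(\act(v))=0$.
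\end{proof}

\subsection*{The level near an orbit}
We now impose the Main Assumptions. For $x\in P$ we have $K_x^\circ=\{\dd\mu^v_x\mid v\in\gg\}$, and $\gg\cdot x\subset K_x$ by equivariance. Hence
\begin{equation}\label{eq:kernel}
L_{P,x}\cap K_x=\gg\cdot x,\qquad\text{and}\qquad \pi^\sharp:K_x^\circ\rmap\gg\cdot x\ \text{ is bijective},
\end{equation}
where injectivity is condition \eqref{eq:T}.

The next lemma is a partial Poisson analog of the Marle--Guillemin--Sternberg model. It rests on the equivariant splitting theorem \cite[Theorem 2]{FM17}: near a fixed point of a compact group of Poisson diffeomorphisms, a Poisson manifold is the product of a symplectic vector space and of a vector space with a Poisson structure vanishing at $0$, and the group acts linearly on each factor.

\begin{lemma}\label{lem:slice}
Let $x\in P$ and $H:=G_x$. There is an $H$-invariant Poisson transversal $X$ through $x$ with the following properties.
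\begin{enumerate}[i)]
\item As a Poisson $H$-manifold, $X=V_0\times N$, with $x=(0,n_0)$. Here $V_0$ is a ball in a symplectic representation $(V,\omega_V)$ with $V^\hh=0$, and $N$ is a connected Poisson manifold on which $\hh$ acts trivially.
\item The map $\mu|_X$ vanishes on a complement $\mm$ of $\hh$, and its $\hh^*$-component is the quadratic moment map $\mu_V$ of $V$. So $P\cap X=(Z\cap V_0)\times N$, where $Z:=\mu_V^{-1}(0)$.
\item $W:=G\cdot X\simeq G\times_HX$ is a closed submanifold of an invariant neighborhood $U_x$ of $x$. It contains $P\cap U_x$, and $K_x=\gg\cdot x\oplus V\oplus T_{n_0}N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an $H$-invariant splitting $\gg=\hh\oplus\mm$ and a slice $\Sigma$ at $x$. By \eqref{eq:kernel}, $v\mapsto\dd\mu_x^v$ identifies $\mm$ with $K_x^\circ$. These covectors vanish on $\gg\cdot x$, so they restrict injectively to $T_x\Sigma$. Thus
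\[
X:=\{y\in\Sigma\mid\mu(y)|_\mm=0\}
\]
is a submanifold near $x$, with $K_x=\gg\cdot x\oplus T_xX$ and $(T_xX)^\circ=(T_x\Sigma)^\circ\oplus K_x^\circ$. The bivector $\pi$ vanishes on $K_x^\circ$ and pairs it perfectly with $(T_x\Sigma)^\circ$. So $X$ is a Poisson transversal near $x$. For $v\in\hh$, the Hamiltonian vector field of $\mu^v|_X$ on $X$ is $\act(v)$.

Split $X$ near $x$ as $V_1\times N_1$, with $V_1$ symplectic and $\pi_{N_1}(0)=0$. For $v\in\hh$, the $N_1$-component of $\act(v)$ at $(0,n)$ is $\pi_{N_1}^\sharp\dd\mu^v$, which is $O(|n|^2)$ because $\dd\mu^v_x=0$. It is also linear in $n$, so $\hh$ acts trivially on $N_1$. Write $V_1=V\oplus V_1^\hh$, and let $N$ be a small ball in $V_1^\hh\times N_1$. For $v\in\hh$, the function $\mu^v|_X-\mu_V^v$ is a Casimir, so it is a function on $N$. By \eqref{eq:T}, its differential vanishes along $\{0\}\times N$. It vanishes at $x$, so it is zero. To finish, shrink $\Sigma$ so that $X=V_0\times N$, and put $U_x=G\cdot\Sigma$.
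\end{proof}

Let $P^{k}$, $P^{\geq k}$ and $P^{>k}$ be the subsets of $P$ on which the dimension of the stabilizer is $k$, $\geq k$ and $>k$. The last two are closed. In the lemma, with $k=\dim H$, we have
\[
P^{\geq k}\cap U_x=P^k\cap U_x=G\times_H(\{0\}\times N).
\]
So $P^k$ is a submanifold, transverse to the symplectic leaves, with $T_xP^k=\gg\cdot x\oplus T_{n_0}N$. Let $K_x^\fix\subset K_x$ be the subspace annihilated by the linearized action of $\gg_x$. Since $G_x$ is compact,
\begin{equation}\label{eq:fix}
K_x=K_x^\fix\oplus\gg_x\cdot K_x,\qquad\qquad K_x^\fix\subset T_xP^k.
\end{equation}
In particular, an invariant one-form which vanishes on the velocities of smooth curves in $P$ vanishes on all of $K$.

The following will be our substitute for the inverse of $\pi^\sharp$.

\begin{lemma}\label{lem:theta}
There is an equivariant vector bundle map $\Theta:TM\to T^*M$ such that $\Pi:=\id-\pi^\sharp\Theta$ maps $T_xM$ into $K_x^\fix$, for all $x\in P$. Every $\xi\in T^*M$ satisfies
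\begin{equation}\label{eq:recover}
\xi=\Pi^*\xi-\Theta^*\pi^\sharp\xi.
\end{equation}
\end{lemma}
\begin{proof}
The condition on $\Theta$ is pointwise affine, so it suffices to construct $\Theta$ on each $U_x$. Let $E\subset TM|_W$ be the invariant subbundle which restricts to $0\times TN$ along $X$. Then $E_y\subset K_y^\fix$ for $y\in P\cap U_x$. The map $T^*M|_W\to TM|_W/E$ induced by $\pi^\sharp$ is onto. Compose an equivariant right inverse with the projection from $TM|_W$, and extend the result to $U_x$. Formula \eqref{eq:recover} is the transpose of $\id=\Pi+\pi^\sharp\Theta$.
\end{proof}

\section{The coupling form}

The image of a smooth retraction is a submanifold, so in general there is no smooth retraction onto $P$. We have to let the points of $P$ move within $P$.

\begin{definition}
A \textbf{deformation} of an invariant open set $U\subset M$ is an equivariant cotangent homotopy $\sigma:[0,1]\times U\to T^*M$ such that $r_0$ is the inclusion and $r_t(P\cap U)\subset P$ for all $t$.
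\end{definition}

We use two operations. Cotangent homotopies can be \emph{concatenated}, after a change of the time variable which makes them vanish near $t=0$ and $t=1$. A deformation of $U$ can also be \emph{cut off} by an invariant function $\chi:M\to[0,1]$ supported in $U$. The result is the deformation $\chi(y)\,\sigma_{t\chi(y)}(y)$ of $M$, extended by zero outside of $U$, whose base map is $r_{t\chi(y)}(y)$.

\begin{proposition}\label{pro:retraction}
Under the Main Assumptions, there is a deformation of $M$ such that $r_1$ maps an invariant neighborhood of $P$ into $P$.
\end{proposition}

For compact groups acting on symplectic manifolds, where every homotopy lifts uniquely to a cotangent one, this is due to Zimhony \cite{Zimhony}.

\begin{proof}
We first work near the orbit of a point $x\in P^k$, with the notation of Lemma \ref{lem:slice}. Since $W$ is transverse to the leaves, there is an invariant subbundle $C\subset T^*M|_W$ which $\pi^\sharp$ maps isomorphically onto a complement of $TW$. By Lemma \ref{lem:inj}, after shrinking $U_x$ around $W$, the map $\exp$ identifies an invariant neighborhood of the zero section of $C$ with $U_x$. Running the geodesics backwards gives a deformation of $U_x$ into $W$, which vanishes on $W$. We continue with
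\[
g\cdot(w,n)\longmapsto g\cdot((1-t)w,n),\qquad (w,n)\in V_0\times N.
\]
This homotopy of $W$ preserves $P\cap W$, because $Z$ is a cone. It has an equivariant cotangent lift: along $X$, take the covector $-\iota_w\omega_V\in T^*X$, extended by zero on $\pi^\sharp(TX^\circ)$. We obtain a deformation of $U_x$ which ends in $P$ and vanishes on $P^{\geq k}\cap U_x$.

Next we show, by descending induction on $k$, that some deformation of $M$ takes an invariant neighborhood of $P^{\geq k}$ into $P$. There is nothing to prove for $k>\dim G$, and the case $k=0$ is the proposition. Assume that the deformation $\sigma^+$ takes an invariant neighborhood $O$ of $P^{>k}$ into $P$. The set $A:=P^{\geq k}\setminus O$ is closed and contained in $P^k$. Choose points $x_1,x_2,\ldots\in A$ and invariant functions $\chi_j$, supported in $U_{x_j}$, such that the supports form a locally finite family and the interiors of the sets $\{\chi_j=1\}$ cover $A$. Let $\sigma^j$ be the local deformation at $x_j$, cut off by $\chi_j$. All the $\sigma^j$ vanish on $P^{\geq k}$.

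Run these deformations in succession, the $j$-th during the interval $[1-2^{1-j},1-2^{-j}]$. Let $y\in A$. It has an invariant neighborhood $O_y$ which misses the supports of $\chi_j$ for $j>m$, for some $m$. The deformations fix the orbit of $y$, so the points of a smaller invariant neighborhood are still in $O_y$ after $m$ steps, and then they stop. Thus the infinite concatenation is a smooth deformation around $A$. Moreover, take $j$ with $\chi_j=1$ near $y$. Points close enough to the orbit of $y$ are still in $\{\chi_j=1\}$ after $j-1$ steps. The $j$-th step takes them into $P$, where they stay.

Cut this deformation off by a function equal to $1$ near $A$. The result fixes $P^{\geq k}$, and takes a neighborhood of $A$ into $P$. So it takes an invariant neighborhood of $P^{\geq k}$ into $P\cup O$. Following it by $\sigma^+$ completes the induction.
\end{proof}

\begin{proof}[Proof of part a) of the Main Theorem]
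Let $\mu$ be transversal around $P$. Apply Lemma \ref{lem:homotopy} to the deformation of Proposition \ref{pro:retraction}, on an invariant neighborhood $U$ of $P$ with $r_1(U)\subset P$. Put $r:=r_1$ and $\alpha:=\beta$. Since $\mu\circ r=0$, the differential of $r$ takes values in $K$, and $r^!L=r^!L_P$. The two formulas of the lemma are then \eqref{eq:coupling}.

Conversely, assume \eqref{eq:coupling}, and let $x\in U$ and $v\in\gg_x$. The closure $T$ of $\exp(\mathbb Rv)$ in $G_x$ is a torus. The function $\mu^v=\alpha(\act(v))$ is $T$-invariant, and it vanishes on the submanifold $U^T$, whose tangent space at $x$ is $(T_xM)^T$. A $T$-invariant covector which vanishes on $(T_xM)^T$ is zero, so $\dd\mu_x^v=0$.
\end{proof}

\begin{remark}
For an infinitesimally free action, our deformation vanishes on $P=P^0$. Then $(r,\mu)$ identifies a neighborhood of $P$ with an open set in $P\times\gg^*$, and $\alpha$ is a generalized connection in the sense of \cite{FM}.
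\end{remark}

\section{The normal form theorem}

We prove the following more precise version of part b) of the Main Theorem.

\begin{theorem}\label{thm:uniqueness}
Let $M$ and $M'$ satisfy the Main Assumptions, let $f:\PP\to\PP'$ be an isomorphism of levels, and let $O$ be an invariant neighborhood of $P_\sing$. Then there exist, on an invariant neighborhood of $P$:
\begin{itemize}
\item an equivariant isotopy $\phi_t$, with $\phi_0=\id$, which induces automorphisms of $\PP$, preserves each orbit in $P$, and fixes $P\setminus O$ pointwise;
\item an isomorphism $\Phi$ of Poisson Hamiltonian spaces onto an invariant neighborhood of $P'$, which induces the isomorphism of levels $f\circ\phi_1$.
\end{itemize}
\end{theorem}

\begin{proof}
Extend $f$ as in Lemma \ref{lem:ext}. We shrink its invariant domain $U\supset P$ whenever needed. Fix invariant metrics on $M$ and $M'$, and let $\Exp$ be the Riemannian exponential of $M'$.

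\medskip\noindent\emph{Step 1: the normal derivative.} We first arrange that
\begin{equation}\label{eq:half}
\big|\dd({\mu'}^v\circ f)_x-\dd\mu^v_x\big|\leq\tfrac12\big|\dd\mu_x^v\big|\qquad\text{for all }x\in P,\ v\in\gg.
\end{equation}
For an equivariant vector bundle map $\vartheta:U\times\gg^*\to f^*TM'$, the map $f_\vartheta(y):=\Exp_{f(y)}\vartheta_y(\mu(y))$ is another equivariant extension, and $\dd f_\vartheta=\dd f+\vartheta\circ\dd\mu$ along $P$. Condition \eqref{eq:half} for $f_\vartheta$ at $x$ is convex in $\vartheta_x$. So it suffices to satisfy it near the orbit of a given $x_0\in P$.

Let $H=G_{x_0}$, and choose an $H$-invariant splitting $K_{x_0}=\gg\cdot x_0\oplus C$. By \eqref{eq:kernel}, $\pi$ vanishes on $K_{x_0}^\circ$ and pairs it perfectly with $C^\circ/K_{x_0}^\circ$. Hence $T_{x_0}M$ is the product of the Poisson vector space $C$ and of the symplectic vector space $\pi^\sharp(C^\circ)$, in which $\gg\cdot x_0$ is Lagrangian. An invariant Lagrangian complement identifies the second factor with $\gg\cdot x_0\oplus(\gg\cdot x_0)^*$. Do the same at $f(x_0)$, with $C':=f_*C$. The map $f_*:C\to C'$ is Poisson, because both structures are induced by those of the levels. Therefore $f_*$ extends to an $H$-equivariant linear Poisson isomorphism $T_{x_0}M\to T_{f(x_0)}M'$. This extension agrees with $\dd f$ on $\ker\dd\mu_{x_0}$, so it is the differential at $x_0$ of some $f_\vartheta$.

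Near the orbit of $x_0$, put $\widetilde\pi:=f_\vartheta^*\pi'$. It has moment map $\widetilde\mu:=\mu'\circ f_\vartheta$, and it equals $\pi$ along the orbit. For $x\in P$, the covector $\zeta:=\dd\widetilde\mu^v_x-\dd\mu^v_x$ vanishes on $K_x$. By \eqref{eq:recover} and the equality $\widetilde\pi^\sharp\dd\widetilde\mu^v=\pi^\sharp\dd\mu^v$,
\[
\zeta=-\Theta^*\pi^\sharp\zeta=\Theta^*(\widetilde\pi-\pi)^\sharp(\zeta+\dd\mu^v_x).
\]
On an invariant neighborhood of the orbit, $\Theta^*(\widetilde\pi-\pi)^\sharp$ has norm at most $1/3$, and there \eqref{eq:half} follows.

From now on we assume \eqref{eq:half}. It implies that $\ker\dd(\mu'\circ f)_x=K_x$, so $\dd f_x$ is injective for $x\in P$. Both $T_xM$ and $T_{f(x)}M'$ have dimension $\dim K_x+\dim\gg\cdot x$. So we may assume that $f$ is a local diffeomorphism.

\medskip\noindent\emph{Step 2: transplanting covectors.} Define an equivariant vector bundle map over $f$ by
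\[
\Lambda:={\Pi'}^*\circ(\dd f^{-1})^*-{\Theta'}^*\circ\dd f\circ\pi^\sharp:\ T^*U\rmap T^*M'.
\]
We claim that, if $x\in P$ and $\xi\in T^*_xM$ satisfies $\pi^\sharp\xi\in K_x$, then
\begin{equation}\label{eq:lambda}
{\pi'}^\sharp(\Lambda\xi)=\dd f(\pi^\sharp\xi),\qquad\qquad (\Lambda\xi)\circ\dd f=\xi\ \text{ on }K_x.
\end{equation}
Indeed, $\pi^\sharp\xi+\xi|_{K_x}$ lies in $L_{P,x}$, and $f_*$ is a Dirac isomorphism. So there is some covector $\xi'$ with these two properties, and \eqref{eq:recover} on $M'$ shows that $\xi'=\Lambda\xi$.

\medskip\noindent\emph{Step 3: matching the leaves.} Let $(\sigma_t,r_t)$ be the deformation of Proposition \ref{pro:retraction}, run backwards. Thus $r_0$ has values in $P$, $r_1=\id$, and $r_t(P)\subset P$. We work on an invariant neighborhood of $P$ which all the $r_t$ map into the domain of $f$. Let $c_t(y)\in T^*_{f(r_0(y))}M'$ be obtained from $\Lambda\sigma_t(y)$ by parallel transport back along the path $s\mapsto f(r_s(y))$. Let $\sigma'_t(y)$ be the development of $c_t(y)$, and let $F_t(y)$ be its base path.

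For $y\in P$, the path $r_t(y)$ lies in $P$, so its velocity lies in $K$. By \eqref{eq:lambda}, $\Lambda\sigma_t(y)$ is then already a cotangent path. Hence
\begin{equation}\label{eq:onP}
\sigma'_t=\Lambda\sigma_t\quad\text{and}\quad F_t=f\circ r_t\qquad\text{on }P.
\end{equation}
In particular, the development exists up to time $1$ around $P$, and $\sigma'$ is an equivariant cotangent homotopy. Put $F:=F_1$, so that $F|_P=f|_P$. Since $F_0=f\circ r_0$ and $\dd r_0$ has values in $K$, we have $F_0^!L'=r_0^!L$ and $\mu'\circ F_0=0=\mu\circ r_0$. Applying Lemma \ref{lem:homotopy} to $\sigma$ and to $\sigma'$, we get
\begin{equation}\label{eq:gauge}
F^!L'=\RR_{\dd\beta}L,\qquad {\mu'}^v\circ F=\mu^v-\beta(\act(v)),\qquad \beta|_K=0,
\end{equation}
for the invariant one-form $\beta=\int_0^1(\sigma'_t\circ\dd F_t-\sigma_t\circ\dd r_t)\,\dd t$. Only the last equality needs an argument. If $u$ is the velocity of a curve in $P$, then $\dd r_t(u)\in K$, and $\dd F_t(u)=\dd f(\dd r_t(u))$ by \eqref{eq:onP}. So the integrand vanishes on $u$, by \eqref{eq:lambda}. By \eqref{eq:fix} and invariance, $\beta|_K=0$.

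\medskip\noindent\emph{Step 4: restoring the differential.} Write $f(y)=\Exp_{F(y)}\kappa(y)$, where $\kappa$ is an equivariant section of $F^*TM'$ which vanishes on $P$. Its derivative at $x\in P$ is $\delta:=\dd f_x-\dd F_x$. Consider the map $\widehat F:=\exp(\Theta'\kappa)$. The geodesics from $F$ to $\widehat F$ form an equivariant cotangent homotopy which vanishes on $P$. By Lemma \ref{lem:homotopy}, \eqref{eq:gauge} holds for $\widehat F$, with a new $\beta$ which equals the old one at the points of $P$. At $x\in P$,
\[
\dd\widehat F_x=\dd F_x+{\pi'}^\sharp\Theta'\delta=\dd f_x-\Pi'\delta.
\]
The map $\Pi'\delta$ is $G_x$-equivariant and has values in $(K'_{f(x)})^\fix$, so it kills $\gg_x\cdot K_x$. It also kills $K_x^\fix$, by \eqref{eq:fix} and because $F=f$ on $P$. Therefore $\dd\widehat F|_K=f_*$, and $\dd(\mu'\circ\widehat F)=\dd(\mu'\circ f)$ along $P$.

We rename $\widehat F$ as $F$. It satisfies $\dd F|_K=f_*$, \eqref{eq:half} and \eqref{eq:gauge}. As in Step 1, it is a local diffeomorphism around $P$.

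\medskip\noindent\emph{Step 5: the regular part.} The set $P\setminus P_\sing$ is a submanifold, along which $\dd\mu$ has locally constant rank. Since $\beta|_K=0$, on this set we can write $\beta_x=\dd\mu_x^{b(x)}$, for a smooth equivariant $\gg$-valued function $b$. After extending and cutting off, we get an equivariant $b:U\to\gg$ for which this equality holds on $P\setminus O$. The function $h:=\la\mu,b\ra$ is invariant, and $\dd h_x=\dd\mu_x^{b(x)}$ for $x\in P$. So replacing $\beta$ by $\beta-\dd h$ preserves \eqref{eq:gauge}, and makes $\beta$ vanish at the points of $P\setminus O$.

\medskip\noindent\emph{Step 6: Moser's argument.} Let $L_t$ and $\mu_t=(1-t)\mu+t\,\mu'\circ F$ be as in Lemma \ref{lem:moser}, and let $x\in P$. By \eqref{eq:half}, $(\dd\mu^v_t)_x$ vanishes exactly when $\dd\mu^v_x$ does. The covectors $(\dd\mu_t^v)_x$ lie in $K_x^\circ$, so they span it. Next, both $L$ and $L_1=F^!L'$ pull back to $L_{P,x}$ on $K_x$. This means that $\dd\beta$ vanishes on $K_x\cap\im\pi^\sharp_x$. Therefore, for all $t\in[0,1]$,
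\begin{equation}\label{eq:same}
\ker(\dd\mu_t)_x=K_x,\qquad\text{and}\qquad L_{t,x}\text{ pulls back to }L_{P,x}.
\end{equation}

Let $u\in L_{t,x}\cap T_xM$. Pairing $u$ with $\act(v)+\dd\mu_t^v\in L_t$, for all $v$, gives $u\in K_x$. By \eqref{eq:same} and \eqref{eq:kernel}, $u=\act(v)_x$ for some $v$. Then $(\dd\mu_t^v)_x$ lies in $L_{t,x}\cap T_x^*M=\ker\pi_x^\sharp$. It also lies in $K_x^\circ$, so it is zero by \eqref{eq:kernel}. Hence $\dd\mu^v_x=0$, and $u=0$. This shows that $L_{t,x}$ is the graph of a bivector $\pi_t$. Moreover, $\beta_x\in K_x^\circ$ is of the form $(\dd\mu_t^w)_x$, so $\pi_t^\sharp\beta_x=\act(w)_x$ is tangent to the orbit.

Lemma \ref{lem:moser}, with $Q=P$, now provides the isotopy $\phi_t$. It fixes $P\setminus O$ by Step 5, and it induces automorphisms of $\PP$ by \eqref{eq:same}. The map $\Phi:=F\circ\phi_1$ is an equivariant local Poisson diffeomorphism with $\mu'\circ\Phi=\mu$. It maps $P$ homeomorphically onto $P'$, so it is injective around $P$ by Lemma \ref{lem:inj}.
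\end{proof}

\subsection*{Existence of the model}
In the free case, \eqref{eq:FM} builds a Hamiltonian space out of its level. In general we obtain it by gluing.

\begin{definition}\label{def:abstract}
An \textbf{abstract level} is a triple $\PP=(P,K,L_P)$ obtained by gluing countably many levels of spaces satisfying the Main Assumptions, along isomorphisms of invariant open subsets which satisfy the cocycle condition, and such that $P/G$ is Hausdorff.
\end{definition}

\begin{proof}[Proof of part c) of the Main Theorem]
Call an invariant open subset of $\PP$ \emph{realizable} if it is isomorphic to the level of a space satisfying the Main Assumptions. This property passes to invariant open subsets and to countable disjoint unions. It suffices to show that it passes to the union of two sets. Indeed, all relatively compact open subsets of $P/G$ are then realizable. Since $P/G$ is locally compact, Hausdorff and second countable, it is the union of two open sets, each a countable disjoint union of relatively compact open sets.

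So let $P=P_1\cup P_2$, where $\PP_i$ is the level of $M_i$. Theorem \ref{thm:uniqueness} gives an isomorphism $\Phi:U_1\to U_2$ between invariant neighborhoods of $P_1\cap P_2$ in $M_1$ and $M_2$, which induces the automorphism $\phi_1$ of the level $\PP_1\cap\PP_2$. Choose a smooth invariant function $\tau$ on $P$, equal to $-2$ on $P\setminus P_2$ and to $2$ on $P\setminus P_1$. We have $\tau\circ\phi_1=\tau$. So $\tau$ has invariant extensions $\tau_i$ to $M_i$ such that $\tau_2\circ\Phi=\tau_1$ around the closed set $P\cap\{|\tau|\leq1\}$. Shrink $U_1$ and $U_2=\Phi(U_1)$ to invariant neighborhoods of this set on which the equality holds. Now glue
\[
\{\tau_1<-1\}\cup\big(U_1\cap\{\tau_1<1\}\big)\subset M_1\qquad\text{to}\qquad\{\tau_2>1\}\cup\big(U_2\cap\{\tau_2>-1\}\big)\subset M_2,
\]
using $\Phi$ to identify the subsets where $|\tau_i|<1$. In the resulting space $M$, the $\tau_i$ define an invariant function $\tau$, and the two pieces are $\{\tau<1\}$ and $\{\tau>-1\}$. It follows that $M$ is Hausdorff and that the action is proper. So $M$ satisfies the Main Assumptions.

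The level of $M$ is glued by $\phi_1$ instead of the identity. To undo this, let $s$ be a smooth function of $\tau$ with values in $[0,1]$, equal to $0$ for $\tau\leq-1/2$ and to $1$ for $\tau\geq1/2$. Put $\psi(x):=\phi_{s(x)}(x)$. The invariant functions $s\circ\phi_t$ and $s$ agree on $P$, so their differentials agree on $K$, by \eqref{eq:fix}. Hence $x\mapsto\phi_{s(x)}^{-1}(x)$ inverts $\psi$, both on $P$ and on $K$. On $K_x$, the differentials of $\psi$ and of $\phi_{s(x)}$ differ by a map with values in the kernel of $L_P$. So $\psi$ is an automorphism of the level. The map $\psi^{-1}$ on $\{\tau<1\}$ and the identity on $\{\tau>1/2\}$ combine to an isomorphism from $\PP$ to the level of $M$.
\end{proof}

\subsection*{Failure without transversality}

\begin{example}\label{ex:moduli}
Let $M=S^2\times\mathbb C\times(-1,1)$, with coordinates $z$ and $t$ on the last two factors, and fix $m\in\{1,2\}$. Let $\varphi$ be a smooth positive function with $\varphi(0)=1$. Consider the Poisson structure whose leaves are the sets $t=\mathrm{const}$, with the symplectic forms
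\[
(1+t)\,\omega_{S^2}+\varphi(t)\,\omega_{\mathbb C}.
\]
The function $\mu_\varphi=\tfrac12\varphi(t)(|z|^2-t^m)$ generates the rotation of $\mathbb C$.

The set $P=\{|z|^2=t^m\}$ and the spaces $K_x$ do not depend on $\varphi$. Neither does $L_P$. Indeed, where $z\neq0$, the form $\omega_{\mathbb C}$ vanishes on $K_x\cap\im\pi_x^\sharp$, and where $z=0$ we have $t=0$ and $\varphi=1$. So all these spaces have the same level, and the action is free on a dense subset of it.

However, every neighborhood of $P$ contains the spheres $S^2\times\{0\}\times\{t\}$, for small $t$. These are the fixed point sets in the leaves. The symplectic area of such a sphere determines $t$, and $\mu_\varphi$ takes on it the value $-\varphi(t)t^m/2$. Hence the germ of $\varphi$ at $0$ is an invariant of the Hamiltonian space around $P$. For $m=1$, zero is a regular value. For $m=2$, condition \eqref{eq:T} holds at every point of $P$, but not around $P$.
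\end{example}

\section{The case of a full level}

We keep the Main Assumptions. We say that the level is \emph{full} if the differential of every smooth function vanishing on $P$ vanishes on $K$, that is, if $K$ is the Zariski tangent bundle of the subset $P$. In the notation of Lemma \ref{lem:slice}, this means that the cone $Z$ spans $V$, for every $x\in P$.

Fix an $H$-invariant complex structure $i$ on $V$, compatible with $\omega_V$. The cone $Z$ is invariant under complex scalars, so its span $V'$ is a symplectic subspace. If some $z\in Z$ has discrete stabilizer, then $Z$ is smooth at $z$, with tangent space $(\hh\cdot z)^{\omega_V}$. Then $(V')^{\omega_V}\subset\hh\cdot z\subset V'$, and so $V'=V$. Thus the level is full whenever the points with discrete stabilizer are dense in $P$. Corollary \ref{cor:reduced} therefore follows from Theorem \ref{thm:uniqueness} and the next result.

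\begin{proposition}\label{pro:full}
Let $\PP$ and $\PP'$ be full. Then any equivariant diffeomorphism $f:P\to P'$ which covers a Poisson isomorphism $S\to S'$ induces an isomorphism of levels.
\end{proposition}

Fullness cannot be omitted, as the actions of $S^1$ by scalars on $\mathbb C$ and on $\mathbb C^2$ show. The main point is a linear statement.

\begin{lemma}\label{lem:linear}
Let $\eta\in\wedge^2V^*$ be $H$-invariant, and assume that $\eta(z,\cdot)$ vanishes on $(\hh\cdot z)^{\omega_V}$ for all $z\in Z$. Then $\eta(z,\cdot)=0$ for all $z\in Z$.
\end{lemma}
\begin{proof}
Write $\eta=\omega_V(B\,\cdot,\cdot)$. Then $B$ commutes with $H$, and $Bz\in\hh\cdot z$ for $z\in Z$. Let $B_1$ and $B_2$ be the complex linear and antilinear parts of $B$. Applying the hypothesis at $e^{is}z$, we get
\[
B_1z+e^{-2is}B_2z\in\hh\cdot z\qquad\text{for all }s\in\mathbb R.
\]
So $\hh\cdot z$ contains $B_1z$, $B_2z$ and $iB_2z$. It is isotropic, because $\mu_V(z)=0$. Hence $B_2z=0$.

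The form $\omega_V(B_1\cdot,\cdot)=\frac12\big(\eta(\cdot,\cdot)+\eta(i\,\cdot,i\,\cdot)\big)$ is skew-symmetric, so $B_1$ is symmetric for the inner product $(\cdot,\cdot):=\omega_V(\cdot,i\,\cdot)$. Write $B_1z=vz$, with $v\in\hh$. The operator $v$ is skew-symmetric and commutes with $B_1$, so $B_1v$ is skew-symmetric. Therefore $|B_1z|^2=(B_1z,vz)=(z,B_1vz)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:full}]
By fullness, all local extensions of $f$ have the same differential $f_*$ on $K$, and $f_*:K\to K'$ is an equivariant bijection. We must show that it preserves the Dirac structures.

First, we claim that $f:P^k\to(P')^k$ preserves the pullbacks of $L$ and $L'$. These are smooth subbundles, because the strata are transverse to the leaves. So it suffices to check the claim on a dense set. Locally, $P^k=G\times_HN$, and $H$ acts on $N$ through a finite group. Hence, at a dense set of points $y\in P^k$, the differentials of the functions $h\in C^\infty(M)^G$ span the annihilator of $\gg\cdot y$ in $T^*_yP^k$. The Hamiltonian vector fields of such functions are tangent to $P^k$. By counting dimensions, the pullback of $L$ is spanned at $y$ by $\gg\cdot y$ and the elements $\pi^\sharp\dd h+\dd h|_{TP^k}$. The same holds at $f(y)$. If $h=h'\circ f$ on $P$, then $f_*\pi^\sharp\dd h-{\pi'}^\sharp\dd h'$ kills all invariant functions, since $S\to S'$ is Poisson. So this vector lies in $\gg\cdot f(y)$, and the claim follows.

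Now fix $x\in P^k$, and apply Lemma \ref{lem:slice} at $x$ and at $f(x)$. With respect to $K_x=T_xP^k\oplus V$, the space $L_{P,x}$ is the product of the pullback of $L$ to $T_xP^k$ with $\Gr(\omega_V)$. By equivariance, $f_*$ maps $V=\hh\cdot V$ into the sum of $\gg\cdot f(x)$ and the corresponding representation at $f(x)$. Let $\omega'$ be the symplectic form of the leaf through $f(x)$. It remains to show that the $H$-invariant form $\eta:=\omega'(f_*\cdot,f_*\cdot)-\omega_V$ on $V$ is zero.

Let $z\in Z$, and let $u\in(\hh\cdot z)^{\omega_V}$ be annihilated by $\hh_z$. Regard $z$ and $u$ as tangent vectors at the points $x_s:=(sz,n_0)\in P$. Then $z=\pi^\sharp\xi_s$, where $\xi_s$ is the covector $\iota_z\omega_V\in T^*X$, extended by zero on $\pi^\sharp(TX^\circ)$. For small $s>0$, both $z$ and $u$ lie in $K_{x_s}^\fix$, which is tangent to the stratum of $x_s$. By the claim, there is a covector $\xi'_s$ with ${\pi'}^\sharp\xi'_s=f_*z$, and with $\xi'_s\circ f_*=\xi_s$ on $K_{x_s}^\fix$. Formula \eqref{eq:recover} gives
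\[
\omega_V(z,u)=\xi'_s(f_*u)=\xi_s\big(f_*^{-1}\Pi'f_*u\big)-\la\Theta'f_*u,f_*z\ra.
\]
The right-hand side is continuous at $s=0$. There we have $\Pi'f_*u=0$, because $u\in\hh\cdot V$ and $\hh$ annihilates the image of $\Pi'$. So $f_*u={\pi'}^\sharp\Theta'f_*u$, and the limit of the right-hand side is $\omega'(f_*z,f_*u)$. Thus $\eta(z,u)=0$.

The covector $\eta(z,\cdot)$ is invariant under the compact group $H_z$, so it vanishes on all of $(\hh\cdot z)^{\omega_V}$. Since $Z$ spans $V$, Lemma \ref{lem:linear} gives $\eta=0$.
\end{proof}

\section{Arbitrary values of the moment map}

Fix $\lambda\in\gg^*$. As in \cite{FM}, we pass to a cross-section on which $G_\lambda$ acts, and recover $M$ from it. There, the cross-section is the preimage of an affine slice in $\gg^*$. Here we let the complement of $\gg_\lambda$ vary with the point of $M$, so that properness alone provides an equivariant choice. Around a single orbit, complements which are invariant only under the stabilizer of a point are a standard tool \cite{BL}.

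\subsection*{The induced space}
Let $G_\lambda\acts(X,\pi_X)\stackrel{\nu}{\to}\gg_\lambda^*$ be a proper Poisson Hamiltonian space. Let $q_x:\gg\to\gg_\lambda$, $x\in X$, be a smooth $G_\lambda$-equivariant family of projections onto $\gg_\lambda$. For example, take the orthogonal projections for an invariant metric on the bundle $X\times\gg$. Put
\[
j:=\lambda+q^*\nu:X\to\gg^*,\qquad \gamma:=\la j,g^{-1}\dd g\ra\in\Omega^1(G\times X),\qquad Q:=G\times_{G_\lambda}\nu^{-1}(0).
\]

\begin{lemma}\label{lem:induced}
The Dirac structure $\RR_{\dd\gamma}\pr_2^!\Gr(\pi_X)$ is the pullback of a Dirac structure on $G\times_{G_\lambda}X$. Around $Q$, this structure is Poisson, and it defines a proper Poisson Hamiltonian $G$-space with moment map $[g,x]\mapsto g\cdot j(x)$. Different choices of $q$ give spaces which are isomorphic around $Q$, by a map which fixes $Q$.
\end{lemma}
\begin{proof}
The Dirac structure is invariant under left translations on $G$, and under the action $k\cdot(g,x)=(gk^{-1},kx)$ of $G_\lambda$. At $(1,x)$ we have
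\begin{equation}\label{eq:dgamma}
\dd\gamma\big((v,u),(w,u')\big)=\dd j^w(u)-\dd j^v(u')-j^{[v,w]}.
\end{equation}
So $(v,u)$ lies in the kernel of the Dirac structure if and only if
\[
u=\pi_X^\sharp\dd j^v,\qquad\text{and}\qquad \dd j^w(u)=j^{[v,w]}\ \text{ for all }w\in\gg.
\]
The vertical vectors $(v,\act(v))$, $v\in\gg_\lambda$, satisfy this, because $j^v=\la\lambda,v\ra+\nu^v$ and $j$ is equivariant. Hence the structure descends. Suppose now that $\nu(x)=0$. Then $\dd j^v=\dd\nu^{q_xv}$ at $x$, so the first equation gives $u=\act(q_xv)$ and $\dd j(u)=0$. The second equation then says that $v\in\gg_\lambda$. So the kernel is vertical, and the quotient is Poisson along $Q$.

The generators $\act(v)$ of the $G$-action lie in $\pr_2^!\Gr(\pi_X)$, and $\gamma$ is invariant. Therefore $-\gamma(\act(v))=\la g\cdot j,v\ra$ is a moment map.

For two choices $q_0$ and $q_1$, the above applies to all $q_t=(1-t)q_0+tq_1$. We have $\gamma_t=\gamma_0+t\beta$, with $\beta=\la\nu,(q_1-q_0)g^{-1}\dd g\ra$. As $q_1-q_0$ vanishes on $\gg_\lambda$, the form $\beta$ descends to $G\times_{G_\lambda}X$. It is invariant and vanishes along $Q$, so Lemma \ref{lem:moser} gives the isomorphism.
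\end{proof}

\subsection*{The cross-section}
The next statement requires only properness.

\begin{proposition}\label{pro:cross}
Consider a proper Poisson Hamiltonian space \eqref{eq:space}, and any $\lambda\in\gg^*$. There is a $G_\lambda$-invariant Poisson transversal $X\supset P_\lambda$ such that:
\begin{enumerate}[i)]
\item $X$ is a proper Poisson Hamiltonian $G_\lambda$-space, with moment map $\nu=(\mu-\lambda)|_{\gg_\lambda}$ and with zero level $\PP_\lambda$. If $\mu$ is transversal around $P_\lambda$, then so is $\nu$.
\item For a suitable $q$, the map $\varphi:G\times_{G_\lambda}X\to M$, $[g,x]\mapsto g\cdot x$, is a local isomorphism of Poisson Hamiltonian $G$-spaces around $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a $G_\lambda$-equivariant family of projections $q_y:\gg\to\gg_\lambda$, $y\in M$, with kernels $\cc_y$. Let $X$ be the zero set of the section $y\mapsto(\mu(y)-\lambda)|_{\cc_y}$ of $\cc^*$. At $y\in P_\lambda$, the derivative of this section is $\dd\mu_y|_{\cc_y}$, and the form $\pi(\dd\mu^v,\dd\mu^w)=\la\lambda,[v,w]\ra$ is nondegenerate on $\cc_y$. So, after shrinking it around $P_\lambda$, the set $X$ is a Poisson transversal, with $T_yM=T_yX\oplus\cc_y\cdot y$ for $y\in P_\lambda$. Hence $\varphi$ is a local diffeomorphism around $Q$.

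For $v\in\gg_\lambda$, the vector field $\act(v)$ is tangent to $X$, so it is the Hamiltonian vector field of $\nu^v$. By construction, $\mu|_X=\lambda+q^*\nu=j$. Thus $\nu^{-1}(0)=P_\lambda$, and $\ker\dd\nu_y=\ker\dd\mu_y$ along this set. This gives i), the last assertion being clear from \eqref{eq:T}.

Let $A:G\times M\to M$ be the action. We claim that
\[
A^!L=\RR_{\dd\la\mu,g^{-1}\dd g\ra}\,\pr_2^!L.
\]
Restricting this to $G\times X$ proves ii). By invariance, it suffices to check the claim at $g=1$, where $\dd A(v,u)=u-\act(v)$. An element of $A^!L$ has the form $(v,u)+A^*\xi$, with $u-\act(v)=\pi^\sharp\xi$. Put $\zeta=\xi+\dd\mu^v$. Then $u=\pi^\sharp\zeta$, and
\[
A^*\xi(w,u')=\xi(u')+\dd\mu^w(\pi^\sharp\xi)=\zeta(u')-\dd\mu^v(u')+\dd\mu^w(u)-\mu^{[v,w]}.
\]
By \eqref{eq:dgamma}, with $\mu$ in place of $j$, our element lies in the right-hand side of the claim. Both sides are Lagrangian, so they are equal.
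\end{proof}

\subsection*{The normal form}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Take cross-sections $X$ and $X'$ as in Proposition \ref{pro:cross}. Composing local extensions with local retractions onto $X'$ and $X$, we see that an isomorphism $f:\PP_\lambda\to\PP'_\lambda$ is an isomorphism between the zero levels of $X$ and $X'$. By Theorem \ref{thm:uniqueness}, after shrinking, we can identify $X$ with $X'$ as Poisson Hamiltonian $G_\lambda$-spaces. By Lemma \ref{lem:induced} and Proposition \ref{pro:cross}, we obtain local isomorphisms of Poisson Hamiltonian $G$-spaces
\[
M\stackrel{\varphi}{\longleftarrow}\widetilde U\stackrel{\varphi'}{\rmap}M',
\]
where $\widetilde U$ is a $G$-invariant neighborhood of $Q$ in $G\times_{G_\lambda}X$. On $Q$, both maps are given by $[g,x]\mapsto g\cdot x$.

Both maps embed the closed $G_\lambda$-invariant set $P_\lambda\subset Q$. By Lemma \ref{lem:inj}, they are injective on a $G_\lambda$-invariant neighborhood of it, and there we put $\Phi=\varphi'\circ\varphi^{-1}$.

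If $G\cdot\lambda$ is locally closed, then $G/G_\lambda\to G\cdot\lambda$ is a homeomorphism. So $\varphi$ maps $Q$ homeomorphically onto $\mu^{-1}(G\cdot\lambda)$, and similarly for $\varphi'$. In this case we apply Lemma \ref{lem:inj} to $G$ and $Q$.
\end{proof}

For an infinitesimally free action, we can take as $X'$ the model \eqref{eq:FM} for $G_\lambda$. The same proof then gives:

\begin{corollary}\label{cor:model}
Let \eqref{eq:space} be proper and infinitesimally free, and let $\lambda\in\gg^*$ be arbitrary. Choose a principal $G_\lambda$-connection $\theta$ on $P_\lambda$, and an equivariant family of projections $q_x:\gg\to\gg_\lambda$, $x\in P_\lambda$. Then, in the sense of Theorem \ref{thm:values} and by a map which is the identity on $P_\lambda$, the space \eqref{eq:space} is isomorphic around $P_\lambda$ to
\[
G\acts(G\times P_\lambda\times\gg_\lambda^*)/G_\lambda\rmap\gg^*,\qquad [g,x,\xi]\longmapsto g\cdot(\lambda+q_x^*\xi),
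\]
equipped with the Dirac structure whose pullback to $G\times P_\lambda\times\gg_\lambda^*$ is
\[
\RR_{\dd\gamma}\,\pr_2^!L_{P_\lambda},\qquad\gamma=\la\lambda+q_x^*\xi,g^{-1}\dd g\ra-\la\xi,\theta\ra.
\]
\end{corollary}

When $q$ is constant, this is the model of \cite{FM}. Finally, we show that $G$-equivariance in Theorem \ref{thm:values} can fail if the orbit is not locally closed, even for free actions on symplectic manifolds.

\begin{example}\label{ex:mautner}
Let $G_1=\mathbb R\ltimes\mathbb C^2$ be the Mautner group, in which $t\in\mathbb R$ acts by $(e^{it},e^{i\sqrt2t})$. The coadjoint orbit of $\lambda=(0,1,1)\in\gg_1^*=\mathbb R\times\mathbb C^2$ is
\[
\mathcal O=\mathbb R\times\{(e^{it},e^{i\sqrt2t})\mid t\in\mathbb R\},
\]
and the stabilizer of $\lambda$ is connected. Let $\Omega=\{z_1\neq0\}\subset\gg_1^*$, and consider $G_1\times\Omega\subset T^*G_1$, with moment map $(g,\xi)\mapsto g\cdot\xi$. For any double cover $\widetilde\Omega\to\Omega$, the manifold $G_1\times\widetilde\Omega$ is a free and proper symplectic Hamiltonian space for $G=G_1\times\mathbb Z_2$.

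The level of $T^*G_1$ at $\lambda$ is diffeomorphic to $G_1$, which is simply connected. So, for every cover, $\PP_\lambda$ consists of two copies of this level, exchanged by $\mathbb Z_2$. For the trivial cover, the subspace $\mu^{-1}(\mathcal O)$ is disconnected. For the cover $w^2=z_1$ it is connected, since each of the two lines $(\pm e^{it/2},e^{i\sqrt2t})$ is dense in their union. Hence these two spaces have isomorphic levels, but no isomorphic $G$-invariant neighborhoods of $P_\lambda$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACG} J.~Arms, R.~Cushman, M.~Gotay, \emph{A universal reduction procedure for Hamiltonian group actions}, in: The geometry of Hamiltonian systems, MSRI Publ.\ 22, Springer, 1991, 33--51.

\bibitem{BL} L.~Bates, E.~Lerman, \emph{Proper group actions and symplectic stratified spaces}, Pacific J.\ Math.\ 181 (1997), 201--229.

\bibitem{BLM} H.~Bursztyn, H.~Lima, E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J.\ Reine Angew.\ Math.\ 754 (2019), 281--312.

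\bibitem{DJZ} W.~Domitrz, S.~Janeczko, M.~Zhitomirskii, \emph{Symplectic singularities of varieties: the method of algebraic restrictions}, J.\ Reine Angew.\ Math.\ 618 (2008), 197--235.

\bibitem{FM17} P.~Frejlich, I.~M\u{a}rcu\c{t}, \emph{The normal form theorem around Poisson transversals}, Pacific J.\ Math.\ 287 (2017), 371--391; arXiv:1306.6055.

\bibitem{FM} P.~Frejlich, I.~M\u{a}rcu\c{t}, \emph{Normal forms for principal Poisson Hamiltonian spaces}, arXiv:2302.02062.

\bibitem{Geudens} S.~Geudens, \emph{The Poisson saturation of coregular submanifolds}, arXiv:2011.12650.

\bibitem{Godement} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{Gualtieri} M.~Gualtieri, \emph{Generalized complex geometry}, Ann.\ of Math.\ 174 (2011), 75--123.

\bibitem{GS} V.~Guillemin, S.~Sternberg, \emph{A normal form for the moment map}, in: Differential geometric methods in mathematical physics, Reidel, 1984, 161--175.

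\bibitem{Karcher} H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm.\ Pure Appl.\ Math.\ 30 (1977), 509--541.

\bibitem{KTZ} Y.~Karshon, S.~B.~Tukachinsky, Y.~Zimhony, \emph{Weinstein neighbourhood theorems for stratified subspaces}, arXiv:2507.04897.

\bibitem{Marle} C.-M.~Marle, \emph{Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique}, Rend.\ Sem.\ Mat.\ Univ.\ Politec.\ Torino 43 (1985), 227--251.

\bibitem{Meinrenken} E.~Meinrenken, \emph{Poisson geometry from a Dirac perspective}, Lett.\ Math.\ Phys.\ 108 (2018), 447--498.

\bibitem{Palais} R.~Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann.\ of Math.\ 73 (1961), 295--323.

\bibitem{SL} R.~Sjamaar, E.~Lerman, \emph{Stratified symplectic spaces and reduction}, Ann.\ of Math.\ 134 (1991), 375--422.

\bibitem{Zimhony} Y.~Zimhony, \emph{Commutative control data for smoothly locally trivial stratified spaces}, arXiv:2310.19371.

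\end{thebibliography}
\end{document}
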